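# Amplitude equations for lattice maps with several group velocities

Claude

*Autonomous unpublished manuscript*

**Abstract**: We study one dimensional lattice maps near an instability at which finitely many waves, with arbitrary group velocities, become critical together. If the resonant cubic terms are dissipative, every orbit starting in a ball independent of the bifurcation parameter $\eta$ has size $O((\eta+1/t)^{1/2})$ at time $t$. After a time $2/\eta$ it is shadowed with error $O(\eta)$ by solutions of coupled Ginzburg-Landau equations. The proof rests on an a priori bound for these equations which does not depend on the velocities. For one or two non resonant waves our condition is also necessary, and is equivalent to the stability of the Landau equation. For three waves we construct a map whose Landau equation is supercritical but whose small orbits need not decay.

**Keywords**: Ginzburg-Landau, counterpropagating waves, renormalization, a priori bounds, lattice maps.

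## I. Introduction.

When a homogeneous state of an extended system loses stability, an amplitude equation takes over the role of the normal form. For partial differential equations with one critical wave, the Ginzburg-Landau equation approximates modulated solutions [4,14], small solutions become modulated [6], and the two facts together give bounds for all times [11,15]. See [17] for an account and [1] for recent quasilinear results.

Collet [2] treated scalar lattice maps with one critical wave by a renormalization argument. He proved that orbits starting in a ball independent of the bifurcation parameter $\eta$ end in a ball of radius $O(\eta^{1/2})$. There they are shadowed by Ginzburg-Landau solutions for times of order $\eta^{-1}\log\eta^{-1}$, with error $O(\eta^{1/2+c})$ for some $c>0$.

Many instabilities involve more than one wave. With a reflection symmetry, an oscillatory instability at nonzero wave number produces two waves travelling in opposite directions. No moving frame removes both group velocities, and in the Ginzburg-Landau scaling their difference is of order $\eta^{-1/2}$. Mean field equations for this situation were derived in [9]. Equations of that type were justified on finite intervals of the slow time, for periodic or localized amplitudes, in [12,16].

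The closest result to ours is due to Hilder and Kuehn [8], for two coupled Swift-Hohenberg equations. Given amplitudes which are bounded uniformly in $\eta$ on a finite interval of the slow time, they construct true solutions at distance $O(\eta)$. Global decay in the presence of different velocities is known for localized data [5]. We know of no earlier bound of order $\eta^{1/2}$, valid for all times and all small bounded data, when the velocities differ. We prove such a bound here and determine how far its hypothesis can be weakened.

We consider $u^{t+1}=\Phi(\eta,u^t)$ on $l^\infty=l^\infty(\mathbf Z,\mathbf R^m)$, for small $u$ and small $\eta\ge0$. All sup norms are written $\|\cdot\|$. A multilinear convolution operator *has $r$ moments* if its kernel is summable with the weight $(1+|n_1|+\dots+|n_k|)^r$.

**H1** *We have*
$$\Phi(\eta,u)=Lu+\eta L'u+Q(u,u)+C(u,u,u)+O\big((\eta+\|u\|^2)^2\big),$$
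*where $L,L',Q,C$ are real convolution operators, and $Q,C$ are symmetric. $L$ has three moments and the others have one.*

Let $l(\theta)=\sum_n l_ne^{-in\theta}$ be the matrix symbol of $L$. Let $J\subset(\mathbf R/2\pi\mathbf Z)^2$ be the set of pairs $j=(\omega_j,\sigma_j)$ such that $e^{i\sigma_j}$ is an eigenvalue of $l(\omega_j)$. Since $L$ is real, $J=-J$. We call a set $\{j,-j\}$ a *wave*, and denote by $p$ the number of waves.

**H2** *The spectral radius of $l(\theta)$ is at most one, and $J$ is finite and not empty. Each $e^{i\sigma_j}$ is a simple eigenvalue of $l(\omega_j)$, with continuation*
$$\lambda_j(\omega_j+k)=\exp\big(i\sigma_j+iV_jk-\kappa_jk^2+O(k^3)\big),\qquad \Re\kappa_j>0 .$$

The velocities $V_j$ are real, because $|\lambda_j|$ is maximal at $\omega_j$. We make no assumption on them. The next hypothesis excludes quadratic resonances.

**H3** *If $a,b\in J$, then $a+b\notin J$.*

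Choose right and left eigenvectors with $\xi_j^*\xi_j=1$ and $\xi_{-j}=\overline{\xi_j}$, and let $e_j$ be the plane wave $(e^{i\omega_jn}\xi_j)_n$. By **H3** there is a unique plane wave $h_{ab}$ of wave number $\omega_a+\omega_b$ with $(e^{i(\sigma_a+\sigma_b)}-L)h_{ab}=Q(e_a,e_b)$. Amplitudes $A=(A_j)_{j\in J}$ always satisfy $A_{-j}=\overline{A_j}$. Set
$$\mu_j=e^{-i\sigma_j}\xi_j^*(L'e_j)_0,\qquad 
N_j(A)=e^{-i\sigma_j}\sum_{a+b+c=j}\xi_j^*\big(C(e_a,e_b,e_c)+2Q(e_a,h_{bc})\big)_0\,A_aA_bA_c .$$

**H4** *There are weights $d_j=d_{-j}>0$ such that $\sum_jd_j\Re\big(\overline{A_j}N_j(A)\big)<0$ for $A\ne0$.*

We write the amplitude system in the unscaled variables:
$$\partial_tA_j=V_j\partial_xA_j+\kappa_j\partial_x^2A_j+\eta\mu_jA_j+N_j(A).\tag{GL}$$
Its restriction to functions independent of $x$ is the *Landau equation*. For a function $f$ on $\mathbf R$, let $fe_j$ denote the sequence $(f(n)e^{i\omega_jn}\xi_j)_n$. The state reconstructed from $A$ is
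$$\mathcal A^t=\sum_{j\in J}e^{i\sigma_jt}A_j(t,\cdot)\,e_j .$$

**Theorem I.1.** *Assume **H1**-**H4**. There are positive constants $R,\eta_0,c$ such that for $0\le\eta\le\eta_0$ and $\|u^0\|\le R$ the orbit exists for all times and has the following properties.*

*i) For every $t\ge0$,*
$$\|u^t\|^2\le c\,\big(\eta+\min(\|u^0\|^2,1/t)\big).$$

*ii) If $\eta>0$, then for every integer $t\ge2/\eta$ there is a solution $A$ of (GL) on $\mathbf R^+\times\mathbf R$, with $|A|\le c\eta^{1/2}$ and $|\partial_xA|\le c\eta$, such that*
$$\|u^{t+s}-\mathcal A^s\|\le c\,\eta\, e^{c\eta s}\qquad\text{for all integers } s\ge0 .$$

The setting of [2] is $m=p=1$, without strong resonances. There **H4** is Collet's nonlinear stability condition, and (GL) becomes his equation after a change of frame and of scales. Theorem I.1 contains his result. It gives an explicit entry time, and an error $O(\eta^{1-\epsilon})$ for $s\le(\epsilon/c)\eta^{-1}\log\eta^{-1}$, for any $\epsilon>0$. It also allows vector valued maps, any number of waves and cubic resonances.

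We call the map *non resonant* if $a+b+c\in J$, with $a,b,c\in J$, happens only when two of $a,b,c$ are opposite. Keeping one amplitude per wave, we then have
$$N_j(A)=-A_j\sum_{k=1}^pg_{jk}|A_k|^2 .$$
Let $G=(\Re g_{jk})$.

**Theorem I.2.** *a) Assume **H1**-**H3** and non resonance. If $p\le2$, or if $G$ is symmetric, the following are equivalent:*

1. ***H4** holds;*
2. *conclusion i) of Theorem I.1 holds for some $R,\eta_0,c$;*
3. *at $\eta=0$, all solutions of the Landau equation exist for $t\ge0$ and tend to zero.*

*For $p=2$ they hold exactly when $G_{11}>0$, $G_{22}>0$ and $G_{12}^-G_{21}^-<G_{11}G_{22}$, where $x^-=\max(-x,0)$.*

*b) There is an analytic, non resonant, nearest neighbor map satisfying **H1**-**H3**, with $p=3$ and all $\mu_j=1$, which has the following properties. All solutions of its Landau equation satisfy $|A(t)|^2\le O(1)(\eta+1/t)$. Nevertheless, for every small $r>0$ and every $\eta\in[0,r/2]$, the map has an orbit with $r\le\|u^t\|^2\le O(1)\,r$ for all $t$.*

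Thus the normal form decides whether the bifurcation is supercritical for two waves, but not for three. For resonant maps, and for $p\ge3$ with $G$ not symmetric, we only prove that **H4** is sufficient.

We follow the renormalization scheme of [2], which requires that (GL) contract bounded data at every scale. Each rescaling increases the velocities, so the contraction must be uniform in them. The local energy estimate used in [2,3] does not give this, since a localized weight can follow only one wave.

Our observation is that the energy still controls averages over the distance travelled by the fastest wave. These averages in turn control the amount of that wave which passes a fixed observer. The fastest wave can then be treated as a small forcing, and the argument is repeated with the remaining ones.

This is carried out in section II. Theorem I.1 is proved in section III. In section IV we prove Theorem I.2, and we justify the mean field decoupling for arbitrary bounded data. Fourier estimates are collected in two appendices.

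## II. Bounds on the amplitudes, uniformly in the velocities.

We keep one amplitude per wave (a real one if $j=-j$) and absorb the weights in a rescaling. It is convenient to consider the slightly more general system
$$\partial_tA_j=V_j\partial_xA_j+\kappa_j\partial_x^2A_j+\nu_j(t)A_j+N_j(A),\qquad j=1,\dots,p.\tag{II.1}$$
Here the $\nu_j$ are continuous with $|\nu_j|\le\nu$, and $N$ is a homogeneous cubic polynomial in $A,\overline A$ such that
$$\sum_j\Re\big(\overline{A_j}N_j(A)\big)\le-\gamma|A|^4,\qquad\gamma>0.$$
*In this section all constants depend only on $N$ and the $\kappa_j$.*

**Theorem II.1.** *There is a constant $K$, independent of $\nu$ and of $V_1,\dots,V_p\in\mathbf R$, such that every solution of (II.1) with bounded uniformly continuous initial data is global and satisfies*
$$\|A(t)\|^2\le K\big(\nu+\min(\|A(0)\|^2,1/t)\big).$$

Let $S_j(t)=\exp t(V_j\partial_x+\kappa_j\partial_x^2)$. Its kernel is bounded in modulus by $O(1)\Gamma_t(x+V_jt-y)$, where
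$$\Gamma_t(z)=(4\pi Dt)^{-1/2}e^{-z^2/4Dt},\qquad D=\max_j|\kappa_j|^2/\Re\kappa_j .$$
By the contraction mapping theorem the solution exists, with $\|A(t)\|\le O(1)\|A(0)\|$, for a time at least $c'/(\nu+\|A(0)\|^2)$, where $c'>0$. It is classical for $t>0$.

In the next two lemmas $\nu\le1$, and $A$ is a solution with $|A|\le2$ on all the time intervals which occur. We use the norms
$$[f]_T=\sup_x\int_{-T}^0|f(t,x)|\,dt,\qquad [f]_{T,\ell}=\sup_x\frac1\ell\int_x^{x+\ell}\!\!\int_{-T}^0|f(t,y)|\,dt\,dy\le[f]_T .$$

**Lemma II.2.** *If $\ell=1+|V_k|$, then $[A_k]_T\le O(1)[A]_{T+1,\ell}$.*

**Proof.** The last two terms of (II.1) are $O(1)|A|$. Write Duhamel's formula between $t-s$ and $t$, and average over $s\in[0,1]$. This gives
$$|A_k(t,x)|\le O(1)\int_0^1\!\!\int\Gamma_r(x+V_kr-y)\,|A(t-r,y)|\,dy\,dr.\tag{II.2}$$
Integrating in $t$, we get
$$\int_{-T}^0|A_k(t,x)|\,dt\le O(1)\int H(x-y)\int_{-T-1}^0|A(t,y)|\,dt\,dy,\qquad H(z)=\int_0^1\Gamma_r(z+V_kr)\,dr .$$
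It is therefore enough to prove $H(z)\le O(1)\ell^{-1}e^{-|z|/\ell}$.

Clearly $H\le O(1)$. For $V\neq0$ we also have
$$\int_0^\infty\Gamma_r(z+Vr)\,dr=|V|^{-1}e^{-(zV+|zV|)/2D}\le|V|^{-1}.$$
Hence $H\le O(1)/\ell$.

For $r\le1$ and $w=z+V_kr$ we have $|z|/\ell\le1+|w|\le1+2D+w^2/8Dr$. So $e^{|z|/\ell}\Gamma_r(w)\le O(1)\Gamma_{2r}(w)$. The previous bound, with $2D$ in place of $D$, finishes the proof. ∎

For a set of indices $I$, let $A_I$ be the vector obtained from $A$ by setting the other components to zero.

**Lemma II.3.** *Let $\ell\ge1$, and assume $|V_j|\le\ell$ for $j\in I$. For $T\ge1$ and $T'>2T$,*
$$[A_I]_{T,\ell}^4\le O(1)\,T^3\left(\frac1{\log(T'/2T)}+\nu T'^2+T'[A-A_I]_{T'}\right).$$

**Proof.** Since $N$ is Lipschitz on bounded sets,
$$\sum_{j\in I}\Re\big(\overline{A_j}N_j(A)\big)\le-\gamma|A_I|^4+O(1)|A-A_I| .$$
Let $\varphi(t,x)\ge0$ be Lipschitz with compact support. Differentiate $\int\varphi^2|A_I|^2dx$ in time and integrate by parts in $x$. Transport and the motion of the weight contribute the integrand
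$$2\varphi\sum_{j\in I}(\varphi_t-V_j\varphi_x)|A_j|^2\le\gamma\varphi^2|A_I|^4+O(1)(\varphi_t^2+\ell^2\varphi_x^2).$$
Diffusion contributes, for each $j\in I$,
$$-2\Re\kappa_j\,\varphi^2|\partial_xA_j|^2-4\varphi\varphi_x\Re(\kappa_j\overline{A_j}\partial_xA_j)\le O(1)\varphi_x^2 .$$
If $\varphi$ vanishes at $t=-T'$, integration over $-T'<t<0$ gives
$$\gamma\iint\varphi^2|A_I|^4\le O(1)\iint\Big(\varphi_t^2+\ell^2\varphi_x^2+\varphi^2\big(\nu+|A-A_I|\big)\Big).$$

Put $\varrho=(t^2+(x-x_0)^2/\ell^2)^{1/2}$. Take $\varphi=1$ for $\varrho\le2T$, $\varphi=0$ for $\varrho\ge T'$, and $\varphi=\log(T'/\varrho)/\log(T'/2T)$ in between. Then
$$\iint(\varphi_t^2+\ell^2\varphi_x^2)=\frac{\pi\ell}{\log(T'/2T)} .$$
The remaining terms are at most $2\ell T'(\nu T'+[A-A_I]_{T'})$. Since $\varphi=1$ on $[-T,0]\times[x_0,x_0+\ell]$, Hölder's inequality gives the result. ∎

The logarithmic cut-off is the classical one of two dimensional potential theory, applied here to the $(t,x)$ plane. This is where we need the lattice to be one dimensional. For related borderline energy arguments see [7].

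**Lemma II.4.** *There are $T_*,\nu_*>0$, independent of the velocities, such that if $\nu\le\nu_*$ and $|A|\le2$ on $[-T_*,0]\times\mathbf R$, then $\|A(0)\|\le1/2$.*

**Proof.** Fix a component. Passing to its moving frame does not change sup norms. After relabelling we may therefore assume that this component is $A_p$, and that
$$|V_1|\ge\dots\ge|V_p|=0.$$

We prove the following statement by induction on $k$: given $T\ge1$ and $\epsilon>0$, we have $[A_j]_T\le\epsilon$ for all $j\le k$, provided $T_*$ and $1/\nu_*$ are large enough, independently of the velocities.

For $k=0$ there is nothing to prove. Assume the statement for $k-1$, and take $I=\{k,\dots,p\}$ and $\ell=1+|V_k|$. For $T'>2T+2$, Lemmas II.2 and II.3 give
$$[A_k]_T\le O(1)[A-A_I]_{T'}+O(1)T^{3/4}\left(\frac1{\log(T'/(2T+2))}+\nu T'^2+T'[A-A_I]_{T'}\right)^{1/4}.$$
First choose $T'$ so that the logarithmic term is small. The vector $A-A_I$ involves only $A_1,\dots,A_{k-1}$. By the induction hypothesis at time $T'$, the other terms are as small as we wish for $T_*$ and $1/\nu_*$ large. This proves the statement for $k$.

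In particular $[A]_1$ can be made arbitrarily small. Now use (II.2) with $V_p=0$, and split the integral at $r=\vartheta$. Since $\Gamma_r\le\vartheta^{-1/2}\Gamma_1$ for $\vartheta\le r\le1$, we get
$$|A_p(0,x)|\le O(1)\big(\vartheta+\vartheta^{-1/2}[A]_1\big).$$
This is at most $1/(2p)$ if first $\vartheta$ and then $[A]_1$ are small. The component was arbitrary, so the lemma follows. ∎

**Proof of Theorem II.1.** We rescale around a well chosen time, as in the universal estimates of Poláčik, Quittner and Souplet [13]. Let $A\not\equiv0$ be a bounded solution on $[0,t_1]$. The function $\|A(t)\|^2/(\nu+1/t)$ tends to zero as $t\to0$. It therefore attains its maximum $K'$ at some $s>0$.

Put $M=\|A(s)\|$. Then $sM^2\ge K'$ and $\nu M^{-2}\le1/K'$. Also $\|A(t)\|^2\le2M^2$ on $[s/2,s]$. The function
$$\tilde A(t,x)=M^{-1}A(s+tM^{-2},xM^{-1})$$
solves a system (II.1) with the same $N$ and $\kappa_j$, with velocities $V_j/M$, and with $\nu$ replaced by $\nu M^{-2}$. It is bounded by $2$ on $[-K'/2,0]$, and $\|\tilde A(0)\|=1$. Lemma II.4 forces $K'\le\max(2T_*,1/\nu_*)$.

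Thus $\|A(t)\|^2\le O(1)(\nu+1/t)$, and the solution is global. For $t\ge c'/(\nu+\|A(0)\|^2)$ this gives $\|A(t)\|^2\le O(1)(\nu+\|A(0)\|^2)$. For smaller $t$ the same bound comes from the local theory. ∎

## III. Renormalization proof of Theorem I.1.

From now on constants may depend on $\Phi$, including the velocities. We assume only **H1**-**H3** until the end of Proposition III.4.

We first introduce mode filters, as in [2,14]. Fix $0<h<1$ so small that the following hold.

- For $|k|\le3h$, the eigenvalue $\lambda_j(\omega_j+k)$ is simple and has modulus at most $e^{-k^2\Re\kappa_j/2}$. It is then $C^3$, and so is its spectral projector $\Pi_j(\omega_j+k)$.
- The matrix $\lambda_a(\theta_1)\lambda_b(\theta_2)-l(\theta_1+\theta_2)$ is invertible for $|\theta_1-\omega_a|\le3h$ and $|\theta_2-\omega_b|\le3h$.
- Two sums $\omega_a+\omega_b+\omega_c$ which differ modulo $2\pi$ are more than $6h$ apart. Note that each $\omega_j$ is such a sum.

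Let $0\le\chi\le1$ be smooth and even, equal to one on $[-h,h]$ and supported in $[-2h,2h]$. Let $P$ be the convolution with symbol $\sum_j\chi(\theta-\omega_j)\Pi_j(\theta)$. Writing $\check f(x)=(2\pi)^{-1}\int_{-\pi}^\pi f(k)e^{ikx}dk$, we define
$$(E_jv)(x)=\sum_n\check\chi(x-n)e^{-i\omega_jn}\xi_j^*v_n,\qquad U^tv=\sum_{j\in J}e^{i\sigma_jt}\big(S_j(t)E_jv\big)e_j .$$
Expansion in Fourier series gives
$$\sum_n\check\chi(x-n)e^{ikn}=\chi(k)e^{ikx}\qquad(|k|\le\pi).\tag{III.1}$$
In particular $E_je_a$ is the constant $1$ if $a=j$, and $0$ otherwise.

**Lemma III.1.** *There is $\beta>0$ such that*
$$\|L^t(I-P)\|\le O(1)e^{-2\beta t},\qquad\|L^t-U^t\|\le O(1)(1+t)^{-1/2}.$$
*In particular the powers of $L$ are uniformly bounded.*

**Lemma III.2.** *There is a real symmetric bilinear convolution $B$, with one moment, such that $B(e_a,e_b)=h_{ab}$ and*
$$B(Lu,Lv)-LB(u,v)=Q(Pu,Pv).$$

Both lemmas are proved in appendix A. We set
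$$F(z)=\eta L'z+C(z,z,z)+2Q(z,B(z,z)).$$

Now fix a scale $0<\delta\le1$, with $\|u^0\|\le\delta$ and $\eta\le\delta^2$. Let $A$ solve (GL) with $A_j(0)=E_ju^0$, and suppose that
$$\|A(t)\|\le c_0\delta\qquad\text{for }0\le t\le t_1.\tag{III.2}$$
Constants may depend on $c_0$, but not on $\delta,\eta,u^0$ or $t_1$.

We have $\|\partial_xA(0)\|=O(\delta)$ and $\|\partial_xS_j(r)\|\le O(1)r^{-1/2}$. Duhamel's formula on $[\max(0,t-\delta^{-2}),t]$ therefore gives
$$\|\partial_xA(t)\|\le O(1)\,\delta\epsilon_t,\qquad\epsilon_t=\delta+(1+t)^{-1/2}.\tag{III.3}$$

**Lemma III.3.** *For integers $0\le t\le t_1$,*
$$\mathcal A^t=U^tu^0+\sum_{s=0}^{t-1}L^{t-1-s}F(\mathcal A^s)+O(\delta^2+\delta^4t).$$

This is proved in appendix B. The next estimate contains both attractivity and approximation, since $u^0$ is not assumed to be modulated.

**Proposition III.4.** *There are constants $c_1,c_2$ such that, for $\delta$ small enough and under (III.2),*
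$$\|\mathcal A^t\|\le c_1\delta,\qquad\|u^t-\mathcal A^t\|\le c_1\delta(1+t)^{-1/2}+c_2\delta^2e^{c_2\delta^2t}$$
*for all integers $0\le t\le t_1$ such that $c_2\delta e^{c_2\delta^2t}\le1$.*

**Proof.** Choose $c_1$ so that $\|\mathcal A^t\|\le c_1\delta$ and $\|L^t-U^t\|\le c_1(1+t)^{-1/2}$. We argue by induction on $t$. The estimate at the earlier times gives $\|u^s\|\le(2c_1+1)\delta$ for $s<t$, and hence $u^t=O(\delta)$. The implied constants below do not depend on $c_2$.

The map $\mathcal S(z)=z+B(z,z)$ is invertible near zero. On a ball of radius $O(\delta)$ its inverse has derivative $I+O(\delta)$. Put $z^s=\mathcal S^{-1}(u^s)=u^s+O(\delta^2)$ and $y_s=\|(I-P)z^s\|$. By **H1** and Lemma III.2, for $z=O(\delta)$,
$$\Phi(\eta,\mathcal S(z))=\mathcal S(Lz)+F(z)+Q(z,z)-Q(Pz,Pz)+O(\delta^4).$$
Applying $\mathcal S^{-1}$, we obtain
$$z^{s+1}=Lz^s+F(z^s)+O(\delta^4+\delta y_s).\tag{III.4}$$

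Since $P$ commutes with $L$, Lemma III.1 gives
$$y_s\le O(1)\delta e^{-2\beta s}+O(1)\sum_{r<s}e^{-2\beta(s-r)}(\delta^3+\delta y_r).$$
The number $Y=\max_{s\le t}y_s/(\delta e^{-\beta s}+\delta^3)$ thus satisfies $Y\le O(1)(1+\delta Y)$. Hence $Y=O(1)$ for small $\delta$. Summing (III.4), we get
$$z^t=L^tu^0+\sum_{s<t}L^{t-1-s}F(z^s)+O(\delta^2+\delta^4t),$$
and likewise at all earlier times.

Let $v^s=z^s-\mathcal A^s-(L^s-U^s)u^0$. Then
$$\|F(z^s)-F(\mathcal A^s)\|\le O(1)\delta^2\big(\|v^s\|+\delta(1+s)^{-1/2}\big).$$
Subtract the formula of Lemma III.3 and use $\delta^3t^{1/2}\le\delta^2+\delta^4t$. This gives
$$\|v^t\|\le O(1)(\delta^2+\delta^4t)+O(1)\delta^2\sum_{s<t}\|v^s\|.$$
By Gronwall's lemma, $\|v^t\|\le O(1)\delta^2e^{O(1)\delta^2t}$. The estimate at time $t$ follows if $c_2$ is large enough. ∎

We can now prove Theorem I.1. Under **H4**, Theorem II.1 gives
$$\|A(t)\|^2\le O(1)\big(\eta+\min(\delta^2,1/t)\big).$$
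So (III.2) holds with a fixed $c_0$ and $t_1=\infty$. Moreover we can fix $T\ge1$ such that $\|\mathcal A^t\|\le\delta/4$ whenever $t\ge T\delta^{-2}$ and $T\eta\le\delta^2$.

Next choose $R$ so small that, for $\delta\le R$, Proposition III.4 applies up to the time $\lceil T\delta^{-2}\rceil$ and gives an error at most $\delta/4$ at that time. We obtain the renormalization step:

*If $\|u^0\|\le\delta\le R$ and $T\eta\le\delta^2$, then $\|u^t\|\le(2c_1+1)\delta$ for $t\le\lceil T\delta^{-2}\rceil$, and $\|u^t\|\le\delta/2$ at the last of these times.*

Take $\eta_0\le R^2/T$. The case $\eta=0$, $u^0=0$ is trivial. Otherwise define
$$\delta_n=\max\big(2^{-n}\|u^0\|,(T\eta)^{1/2}\big),\qquad \tau_0=0,\qquad\tau_{n+1}=\tau_n+\lceil T\delta_n^{-2}\rceil .$$
Recursively, $\|u^{\tau_n}\|\le\delta_n$, and $\|u^t\|\le(2c_1+1)\delta_n$ for $\tau_n\le t\le\tau_{n+1}$. If $\delta_n^2>T\eta$, summing a geometric series gives $\tau_{n+1}\le2(T+1)\delta_n^{-2}$. In that case $\delta_n^2\le\min(\|u^0\|^2,2(T+1)/t)$ on this time interval. This proves i).

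For ii), let $n_0=\lfloor1/\eta\rfloor$. By i), $\|u^{t-n_0}\|\le\delta$, where $\delta\geq\eta^{1/2}$ is a fixed multiple of $\eta^{1/2}$. After decreasing $\eta_0$, we apply Proposition III.4 with this initial condition. Call $\tilde A$ the corresponding amplitude, and set
$$A_j(s)=e^{i\sigma_jn_0}\tilde A_j(n_0+s).$$
This is again a solution of (GL), because $N$ contains only resonant monomials. The bounds on $A$ and $\partial_xA$ follow from (III.2) and (III.3).

The proposition gives the required error as long as $c_2\delta e^{c_2\delta^2(n_0+s)}\le1$. For larger $s$ the estimate holds because $u^{t+s}$ and $\mathcal A^s$ are both $O(\delta)$. ∎

## IV. The non resonant case.

We first show that, in its own frame, each wave obeys a scalar Ginzburg-Landau equation. The other waves enter only through a function of time. This is a form of the mean field picture of [9,12,16] which needs neither periodicity nor decay.

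**Proposition IV.1.** *Assume **H1**-**H4** and non resonance. Fix a wave $j$ with $V_k\neq V_j$ for all $k\ne j$, and a point $x_0$. With $A$ as in Theorem I.1 ii), set*
$$a_k(s,y)=A_k(s,x_0+y-V_js),\qquad w(s)=\sum_{k\ne j}g_{jk}|a_k(s,0)|^2 .$$
*Let $\Psi$ solve*
$$\partial_s\Psi=\kappa_j\partial_y^2\Psi+(\eta\mu_j-w(s))\Psi-g_{jj}|\Psi|^2\Psi,\qquad\Psi(0)=a_j(0).$$
*Then $|a_j(s,y)-\Psi(s,y)|\le O(1)\,\eta\,(1+\eta^{1/2}|y|)\,e^{O(1)\eta s}$.*

**Proof.** By Theorem II.1, $\Psi=O(\eta^{1/2})$. Write $\langle y\rangle=1+\eta^{1/2}|y|$. The bounds on $A$ and $\partial_xA$ give
$$\partial_s|a_k|^2=(V_k-V_j)\partial_y|a_k|^2+2\partial_y\Re(\kappa_k\overline{a_k}\partial_ya_k)+O(\eta^2).$$
Consider
$$\Theta(s,y)=\sum_{k\ne j}\frac{g_{jk}}{V_k-V_j}\int_0^y|a_k(s,y')|^2dy' .$$
It satisfies $\Theta=O(\eta^{1/2}\langle y\rangle)$, $\partial_y\Theta=O(\eta)$, $\partial_y^2\Theta=O(\eta^{3/2})$, and
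$$\partial_s\Theta=\sum_{k\ne j}g_{jk}|a_k|^2-w+O(\eta^{3/2}\langle y\rangle).$$

In the equation for $Z=(1+\Theta)a_j-\Psi$, the term $a_j\partial_s\Theta$ replaces the cross coupling by $w$. Also $|a_j-\Psi|\le|Z|+O(\eta\langle y\rangle)$. Hence
$$|(\partial_s-\kappa_j\partial_y^2)Z|\le O(1)\big(\eta|Z|+\eta^2\langle y\rangle\big),\qquad Z(0)=O(\eta\langle y\rangle).$$
For the norm $\sup_y|Z|/\langle y\rangle$, the operator $\exp(s\kappa_j\partial_y^2)$ is bounded by $O(1)(1+\sqrt{\eta s})$. Gronwall's lemma concludes the proof. ∎

**Proof of Theorem I.2 a).** That 1 implies 2 is Theorem I.1.

Assume 2. Let $a$ solve the Landau equation with $\eta=0$ on $[0,\tau]$. By scaling we may assume $\|\sum_ja_j(0)e_j\|\le1$. For a large integer $t$, take $\delta^2=\tau/t$ and $u^0=\delta\sum_ja_j(0)e_j$. The associated amplitude is $A(s)=\delta a(\delta^2s)$, and Proposition III.4 gives $u^t=\mathcal A^t+O(\delta^2)$. Apply $E_j$, use $\|u^t\|^2\le c/t$, and let $t\to\infty$. We obtain
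$$|a_j(\tau)|\le\|E_j\|\,(c/\tau)^{1/2}.$$
This a priori bound proves 3.

Assume 3. The intensities $\rho_j=|a_j|^2$ satisfy $\dot\rho_j=-2\rho_j(G\rho)_j$. There is no nonzero vector $\rho\ge0$ such that $(G\rho)_j$ has a common value $-\vartheta\le0$ on the support of $\rho$. Indeed, $\rho/(1-2\vartheta t)$ would then be a solution contradicting 3. Taking coordinate vectors shows that $G_{jj}>0$.

If $G$ is symmetric, consider a minimizer of $\rho\cdot G\rho$ on the simplex. On its support $(G\rho)_j$ equals the minimum, which must therefore be positive. This gives **H4**.

Now let $p=2$. If $G_{12}\ge0$, then **H4** holds with $d_1/d_2$ large, and symmetrically if $G_{21}\ge0$. If both are negative, take $\rho=(G_{22}-G_{12},\,G_{11}-G_{21})$. Both components of $G\rho$ equal $\det G$, so $\det G>0$. The form $|G_{21}|\rho_1(G\rho)_1+|G_{12}|\rho_2(G\rho)_2$ is then positive definite, which gives **H4**. We have shown that 3 implies the explicit inequalities of the theorem, and that these imply 1. ∎

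For part b) we take
$$G=\begin{pmatrix}1&20&-20\\-1&1&0\\0&-1&1\end{pmatrix},\qquad(V_1,V_2,V_3)=\Big(\frac12,\frac1{16},-\frac1{32}\Big).$$
When diffusion is neglected, the intensities obey a transport system, of the kind considered for two waves in [10]. Its stationary solutions satisfy
$$V_j\,\frac{d\rho_j}{dx}=2\rho_j\big((G\rho)_j-\eta\big).\tag{IV.1}$$
We will find bounded solutions of (IV.1), and then build a lattice map for which they give exact orbits.

**Lemma IV.2.** *For $r>0$ and $0\le\eta\le r/2$, the system (IV.1) has a solution on $\mathbf R$ with $\rho_3(0)=r$ and $0<\rho_j\le502\,r$.*

**Proof.** By the scaling $\rho\mapsto r\rho(r\,\cdot)$ we may take $r=1$. Let a prime denote the derivative with respect to $64x$. Then
$$16\rho_1'=\rho_1(\rho_1+20\rho_2-20\rho_3-\eta),\quad2\rho_2'=\rho_2(\rho_2-\rho_1-\eta),\quad\rho_3'=\rho_3(\rho_2-\rho_3+\eta).$$
Positivity is preserved. For $z=\rho_3$, $a=\rho_1/z$ and $b=\rho_2/z$ we find
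$$\frac{a'}a=\frac{z(a+4b-4)-17\eta}{16},\qquad\frac{b'}b=\frac{z(2-a-b)-3\eta}2,\qquad\frac{z'}z=z(b-1)+\eta .$$

For $x\ge0$ we use Ważewski's shooting argument in the region
$$\Omega=\{z\le1,\ b\le1/5,\ a\ge3,\ \rho_1\le21\}.$$
The field points strictly inwards on the faces $z=1$ and $b=1/5$. It points strictly outwards on the disjoint faces $a=3$ and $\rho_1=21$. Consider the initial segment $z=1$, $b=1/5$, $3\le\rho_1\le21$. The points which leave through each of the two exit faces form two disjoint, relatively open sets, each containing an endpoint. By connectedness, some orbit stays in $\Omega$ for all $x\ge0$.

Follow this orbit backwards, and denote the backward derivative by a dot. On the surface $a+b=3$,
$$\dot a+\dot b\ge z\,(3-2b+3b^2)/16>0 .$$
So the inequality $a+b\ge3$ persists. Consequently $\dot b/b\ge z/2$, while $\dot z/z\le z(1-b)$.

Thus $b$ increases and $z/b^2$ decreases, so that $z\le25b^2$. Moreover $z$ does not increase once $b\ge1$. Hence $z\le25$. The equation for $\rho_1$ now gives $\rho_1\le501$, and the equation for $\rho_2$ gives $\rho_2\le502$. ∎

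**Proof of Theorem I.2 b).** Let $s_j$ be the sign of $V_j$. For $(\eta,\rho)$ near zero, let $\rho(x)$ solve (IV.1) with $\rho(0)=\rho$, and set
$$W_j(\eta,\rho)=\exp\Big(V_j^{-1}\int_0^{s_j}\big((G\rho(x))_j-\eta\big)dx\Big).$$
This function is analytic, and $\rho_j(s_j)=W_j^2\rho_j(0)$. Choose $\sigma_1,\sigma_2,\sigma_3$ so that they and $\pi$ are rationally independent. For $u_n=(u_{1,n},u_{2,n},u_{3,n})\in\mathbf C^3=\mathbf R^6$, define
$$\Phi(\eta,u)_{j,n}=e^{i\sigma_j}\,\frac{(1-|V_j|)\,u_{j,n}+|V_j|\,u_{j,n+s_j}}{1-|V_j|+|V_j|\,W_j\big(\eta,|u_{1,n}|^2,|u_{2,n}|^2,|u_{3,n}|^2\big)} .$$

The denominator is $1-\eta+\sum_kG_{jk}|u_{k,n}|^2+O((\eta+|u_n|^2)^2)$. The eigenvalues of $l(\theta)$ are $e^{\pm i\sigma_j}(1-|V_j|+|V_j|e^{is_j\theta})$. Hence **H1**-**H3** and non resonance hold with $J=\{(0,\pm\sigma_j)\}$. The velocities are the $V_j$, and
$$\kappa_j=|V_j|(1-|V_j|)/2,\qquad\mu_j=1,\qquad g_{jk}=G_{jk}.$$
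If $\rho$ is given by Lemma IV.2 with $r$ small, then
$$u^t_{j,n}=e^{i\sigma_jt}\rho_j(n)^{1/2}$$
is an exact orbit, by the definition of $W_j$. It has the required size.

It remains to bound the solutions of the Landau equation. By the rescaling used for Theorem II.1, it suffices to prove the conclusion of Lemma II.4 for this equation. If it failed, compactness would give a nonzero bounded solution $\rho\ge0$ of $\dot\rho_j=-2\rho_j(G\rho)_j$ on $]-\infty,0]$.

Since $(3,2,61)\,G=(1,1,1)$, the product $X=\rho_1^3\rho_2^2\rho_3^{61}$ satisfies
$$\dot X=-2X(\rho_1+\rho_2+\rho_3)\le-2X^{1+1/66}.$$
A positive solution of this inequality blows up in finite backward time. Hence $X\equiv0$, and some $\rho_j$ vanishes identically. But $\rho_j\equiv0$ implies $\dot\rho_{j+1}\le-2\rho_{j+1}^2$, with indices modulo 3, and so $\rho_{j+1}\equiv0$. Therefore $\rho\equiv0$, a contradiction. ∎

## Appendix A. Proof of Lemmas III.1 and III.2.

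Let $f$ be a $C^1$ matrix function. Assume either that $f$ is periodic and $x\in\mathbf Z$, or that $f$ is supported in $]-\pi,\pi[$ and $x\in\mathbf R$. Apply the Cauchy-Schwarz inequality with the weight $1+(x-n)^2/r^2$, and then Parseval's identity. This gives the Carlson-Beurling inequality
$$\sum_n|\check f(x-n)|\le O(1)\big(r^{1/2}\|f\|_2+r^{-1/2}\|f'\|_2\big),\qquad r\ge1.\tag{A.1}$$

Near a critical wave number $\omega$, let $\Pi$ be the sum of the $\Pi_j$ with $\omega_j=\omega$. For $|\theta-\omega|\le3h$ the symbol of $L^t(I-P)$ is
$$\big(l(I-\Pi)\big)^t(I-\Pi)+\big(1-\chi(\theta-\omega)\big)\sum_{\omega_j=\omega}\lambda_j^t\,\Pi_j .$$
At distance at least $2h$ from all critical wave numbers it is $l^t$. Each quantity raised to the power $t$ has spectral radius less than one on the compact set where it occurs. So the symbol decays exponentially in $C^1$. The first estimate of Lemma III.1 follows from (A.1) with $r=1$.

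Write $\lambda_j(\omega_j+k)=\exp(i\sigma_j+iV_jk+\psi_j(k))$. Then $\psi_j=-\kappa_jk^2+O(k^3)$ and $\psi_j'=-2\kappa_jk+O(k^2)$. The kernel of $L^tP-U^t$ at $(n,n')$ is
$$\sum_je^{i\sigma_jt+i\omega_j(n-n')}\,\check f_j(n-n'+V_jt),$$
where
$$f_j(k)=\chi(k)\Big(e^{t\psi_j(k)}\Pi_j(\omega_j+k)-e^{-t\kappa_jk^2}\Pi_j(\omega_j)\Big).$$
With $\alpha=\Re\kappa_j/2$ we have
$$|f_j|\le O(1)(|k|+t|k|^3)e^{-\alpha tk^2},\qquad|f_j'|\le O(1)(1+tk^2+t^2k^4)e^{-\alpha tk^2}.$$
Hence $\|f_j\|_2\le O(1)(1+t)^{-3/4}$ and $\|f_j'\|_2\le O(1)(1+t)^{-1/4}$. Using (A.1) with $r=(1+t)^{1/2}$, we get $\|L^tP-U^t\|\le O(1)(1+t)^{-1/2}$. Since the $U^t$ are uniformly bounded, this completes the proof of Lemma III.1. ∎

For Lemma III.2, let $q(\theta_1,\theta_2)$ be the symbol of $Q$. We define $B$ by the symbol
$$\sum_{a,b\in J}\chi(\theta_1-\omega_a)\chi(\theta_2-\omega_b)\big(\lambda_a(\theta_1)\lambda_b(\theta_2)-l(\theta_1+\theta_2)\big)^{-1}q(\theta_1,\theta_2)\big(\Pi_a(\theta_1)\,\cdot\,,\Pi_b(\theta_2)\,\cdot\,\big).$$
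Its entries are sums of entries of $q$ multiplied by $C^3$ functions on the two dimensional torus. The Fourier coefficients of such a function have one moment, by Cauchy-Schwarz and the convergence of $\sum_{n\in\mathbf Z^2}(1+|n|)^{-4}$. This property is stable under convolution, so $B$ has one moment.

Reality, symmetry and the two identities of the lemma are read off the symbol, using $l\Pi_a=\Pi_al=\lambda_a\Pi_a$. ∎

## Appendix B. Oscillating sums: proof of Lemma III.3.

For $0\le r\le1$ we have $\|(S_j(r)-I)f\|\le O(1)\|f'\|$. Together with (III.3) and Duhamel's formula, this gives $\|A(s+r)-A(s)\|=O(\delta\epsilon_s)$. Each monomial $M=A_aA_bA_c$ or $M=\eta A_a$ therefore satisfies
$$\|M(s)\|=O(\delta^3),\qquad\|\partial_xM(s)\|+\|M(s+r)-M(s)\|=O(\delta^3\epsilon_s).\tag{B.1}$$
We will use repeatedly that
$$\sum_{s<t}\delta^3\big(\epsilon_s+(t-s)^{-1/2}\big)=O(\delta^2+\delta^4t).\tag{B.2}$$

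The kernels in $F$ have one moment. Freezing the amplitudes at the site $n$, we obtain
$$F(\mathcal A^s)_n=\sum_Me^{i(\sigma s+\omega n)}M(s,n)\,\zeta+O(\delta^3\epsilon_s).$$
The sum has one term for each ordered triple $(a,b,c)$ and one for each $a$.

- For $M=A_aA_bA_c$, we have $(\omega,\sigma)=a+b+c$ and $\zeta=\big(C(e_a,e_b,e_c)+2Q(e_a,h_{bc})\big)_0$.
- For $M=\eta A_a$, we have $(\omega,\sigma)=a$ and $\zeta=(L'e_a)_0$.

Fix one of these terms. In the sum of Lemma III.3 we may replace $L^{t-1-s}$ by $U^{t-1-s}$, by Lemma III.1 and (B.2). In the formula for $E_j$ we may replace $M(s,n)$ by $M(s,x)$, with an error $O(\delta^3\epsilon_s)$. By (III.1) and the choice of $h$, what remains is zero unless $\omega_j=\omega$. Up to the allowed error, the contribution of our term is thus
$$\sum_{j:\,\omega_j=\omega}e^{i\sigma_jt}\,\big(e^{-i\sigma_j}\xi_j^*\zeta\big)\Big(\sum_{s=0}^{t-1}e^{i(\sigma-\sigma_j)s}f_s\Big)e_j,\qquad f_s=S_j(t-1-s)M(s).$$

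By (B.1), we have $f_{s+1}-f_s=O(\delta^3\epsilon_s)$, and
$$S_j(t-s-r)M(s+r)-f_s=O(\delta^3\epsilon_s)\qquad(0\le r\le1).$$
If $\sigma\ne\sigma_j$ modulo $2\pi$, summation by parts and (B.2) show that the inner sum is $O(\delta^2+\delta^4t)$. If $\sigma=\sigma_j$, the inner sum equals $\int_0^tS_j(t-s)M(s)\,ds$ up to the same error.

The terms which survive are exactly those defining $\mu_j$ and $N_j$. Hence
$$\sum_{s<t}L^{t-1-s}F(\mathcal A^s)=\sum_je^{i\sigma_jt}\Big(\int_0^tS_j(t-s)\big(\eta\mu_jA_j+N_j(A)\big)(s)\,ds\Big)e_j+O(\delta^2+\delta^4t).$$
By Duhamel's formula for (GL), the sum on the right is $\mathcal A^t-U^tu^0$. ∎
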